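\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
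\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}

\title{On Class Invariants of Points of Infinite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a point of infinite order on an abelian variety with complex multiplication over any number field has class invariants of unbounded order. Hence an algebraically trivial line bundle on a CM abelian scheme is determined, up to torsion, by its restrictions to the torsion subgroup schemes.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field, let $S$ be a finite (possibly empty) set of finite places of $F$, and let $A$ be an abelian scheme over the ring $O_{F,S}$ of $S$-integers, with dual $A^t$. Dividing a point $y\in A^t(F)$ by a positive integer $m$ produces a torsor under $A^t[m]$. The affine algebra of this torsor is an invertible module over the Hopf algebra of $A[m]$, and comparing it with that of the trivial torsor gives the \emph{class invariant}
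\[
\psi_m(y)\in\Pic(A[m]).
\]
The homomorphism $\psi_m$ is due to Taylor \cite{T}, and rests on a construction of Waterhouse \cite{W}. Up to a choice of sign, $\psi_m(y)$ is the restriction to $A[m]$ of the rigidified line bundle $\cL_y$ on $A$ defined by $y$ (see \cite{A2}).

On an elliptic curve, $\psi_m$ vanishes on torsion points whenever $m$ is prime to $6$ (see \cite{ST}, \cite{A3}, \cite{P}). The complementary problem is to decide whether a point of \emph{infinite} order can have all of its class invariants trivial. Equivalently, is $\cL_y$ determined up to torsion by its restrictions to the schemes $A[m]$?

For CM elliptic curves and ordinary primes $p$, this problem has been studied by means of Iwasawa theory and $p$-adic heights (see \cite{A1}, \cite{AT}, \cite{A4}), and Agboola and Taylor proved that $\varprojlim\psi_{p^n}$ is injective modulo torsion under additional hypotheses. Agboola and Pappas \cite{AP} proved injectivity modulo torsion for all abelian schemes, but for a finer invariant which also records metrics. The statement without metrics has been linked to the $p$-adic Birch and Swinnerton-Dyer conjecture (see \cite[\S1]{G}), and it is announced for ordinary $p$, conditionally on that conjecture, in the preprint \cite{A5}.

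Here we solve the problem unconditionally for all abelian varieties with complex multiplication. Suppose that $A$ is geometrically isogenous to a product of abelian varieties with complex multiplication by fields $K_1,\dots,K_t$. Let $p$ be a prime, lying below no place of $S$, such that each $K_i$ embeds in $\Q_p$. We show in Theorem \ref{T:main} that if $y$ has infinite order, then there is an integer $c\geq 0$ such that
\[
\psi_{p^n}(y)\ \text{ has order exactly }\ p^{n-c}\ \text{ for all large } n.
\]
There is no restriction on $F$, on the dimension of $A$ or on the Mordell--Weil rank. Nothing is assumed about Tate--Shafarevich groups or $p$-adic heights, and $p$ may be $2$ or may ramify in $F$. For a CM elliptic curve and an ordinary prime $p\geq5$, it follows that the points killed by every $\psi_{p^n}$ are precisely the torsion points. We do not treat abelian varieties without complex multiplication. The stronger question of injectivity on $A^t(F)\otimes\Z_p$ is answered only in the multiplicity-free case (Corollary \ref{C:complete}).

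The paper is arranged as follows. In \S\ref{S:ext} we consider a $p$-divisible group $\cG$ of height one over $O_F$. To a mixed extension of $\cG$ we attach a sequence of class invariants and a $p$-adic number $h$. In \S\ref{S:rec} we show that the orders of the class invariants grow like $p^n$ if $h\neq0$. The main point is that, at the places where $\cG$ is multiplicative, Frobenius lifts to a global endomorphism of $\cG$. This converts an arbitrary trivialisation of a class invariant into one that is congruent to a canonical local splitting. A reciprocity law then turns the congruence into a bound.

In \S\ref{S:cm} we construct a mixed extension with $h\ne0$ from a point of infinite order on a CM abelian variety. The non-vanishing is deduced from the $p$-adic analytic subgroup theorem and the non-degeneracy of the N\'eron--Tate pairing. The use of transcendence to show that a $p$-adic height is non-zero goes back to Bertrand's work on CM elliptic curves \cite{Be}; a recent application of the same subgroup theorem to $p$-adic logarithms is in \cite{BSW}. The results stated above are proved in \S\ref{S:main}.
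\medskip

\noindent{\bf Notation.}
A prime $p$ is fixed, and $S$ contains no place above $p$. We write $\ord$ for the $p$-adic valuation with $\ord(p)=1$. An algebraic closure of a field $L$ is denoted by $L^c$, and its Galois group by $\Omega_L$. We regard $\Q^c$ as a subfield of $\C_p$.

If $v$ is a finite place of a number field, then $O_v$ is the ring of integers of the completion, $\fm_v$ its maximal ideal, $k_v$ its residue field, and $q_v=|k_v|$. For an abelian group $M$ we put $M^\wedge=\varprojlim M/p^nM$.

Cohomology and extensions are taken in the fppf topology. For a $p$-divisible group $\cH$ we put $\cH_n=\cH[p^n]$, and $\cH^*$ is its Cartier dual. We abbreviate $\mu_{p^\infty}$ to $\mu$.

\section{Extensions and class invariants}\label{S:ext}

\subsection{Kummer theory}
Let $R$ be $O_F$ or $O_v$, and let $\cH$ be a $p$-divisible group over $R$. Since the groups $\cH_n(R)$ are finite, we have
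\[
H^1(R,T\cH):=\varprojlim_n H^1(R,\cH_n)=\Ext^1_R(\Q_p/\Z_p,\cH).
\]
An extension of one $p$-divisible group by another is again a $p$-divisible group. Hence Cartier duality identifies $H^1(R,T\cH^*)$ with $\Ext^1_R(\cH,\mu)$.

If $J$ is an extension of an abelian scheme over $R$ by a torus, then the Kummer sequences give a functorial, injective, $\Z_p$-linear map
\[
\kappa:J(R)^\wedge\longrightarrow H^1(R,TJ[p^\infty]).
\]
For $J=\Gm$ and $v\mid p$, this is an isomorphism $1+\fm_v\simeq H^1(O_v,T\mu)$. We write $\cK(u)$ for the extension of $\Q_p/\Z_p$ by $\mu$ that corresponds to $u\in1+\fm_v$. Passing to Tate modules shows that $\cK(u)^*=\cK(u^{-1})$.

\subsection{Groups of height one}
Let $\cG$ be a $p$-divisible group of height one over $O_F$, and let $\rho:\Omega_F\to\Z_p^\times$ be the character of its Tate module. Each $a\in\Z_p$ defines an endomorphism $[a]$ of $\cG$ over $O_F$.

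Over each ring $O_v$ with $v\mid p$, the group $\cG$ is either \'etale or of multiplicative type. Let $\Sigma$ be the set of places $v\mid p$ at which it is of multiplicative type. Thus $\cG$ is \'etale outside $\Sigma$. On an inertia group at $v\in\Sigma$, the character $\rho$ is the cyclotomic character.

For every finite place $v$ we have $\End(\cG\otimes k_v)=\Z_p$. So the $q_v$-power Frobenius endomorphism of $\cG\otimes k_v$ is $[a_v]$ for a unique $a_v\in\Z_p$. Until the end of \S\ref{S:rec} we assume that
\begin{equation}\label{E:hyp}
a_v\notin\{1,q_v\}\quad\text{for every finite place }v.
\end{equation}

\begin{lemma}\label{L:finite}
{\rm(i)} The set $\Sigma$ is not empty.

{\rm(ii)} If $v\notin\Sigma$, then $H^1(O_v,T\cG)$ is finite.

{\rm(iii)} If $v\in\Sigma$, then $H^1(O_v,T\cG^*)$ is finite and $\Hom_{O_v}(\cG,\mu)=0$.
\end{lemma}

\begin{proof}
If $\Sigma$ were empty, then $\rho$ would be unramified at every finite place, and so of finite order. We would then have $a_v=1$ for infinitely many $v$, contrary to \eqref{E:hyp}.

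Suppose that $\cH$ is \'etale of height one over $O_v$, and that Frobenius acts on its special fibre as $a$. Then $\Hom_{O_v}(\Q_p/\Z_p,\cH)$ and $H^1(O_v,T\cH)$ are the kernel and cokernel of $a-1$ on $\Z_p$. For (ii) take $\cH=\cG$ and $a=a_v$. For (iii) take $\cH=\cG^*$ and $a=q_v/a_v$.
\end{proof}

Let $\cW$ be an extension of $\cG$ by $\mu$ over $O_F$. Pushing out along $\mu\to\Gm$ gives an extension of sheaves
\begin{equation}\label{E:ext}
0\to\Gm\to E\xrightarrow{\ j\ }\cG\to0 .
\end{equation}
We write the group law of $E$ additively. Multiplication by $p^n$ on $E$ is surjective with kernel $\cW_n$, and so for each $O_F$-algebra $R$ there is a Kummer map $\kappa_n:E(R)\to H^1(R,\cW_n)$.

\begin{definition}
The \emph{class invariant} $\psi_n^{\cG}(\cW)\in\Pic(\cG_n\otimes O_{F,S})$ is the class of the $\Gm$-torsor $j^{-1}(\cG_n)\to\cG_n$. It is additive in $\cW$ and is killed by $p^n$. \qed
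\end{definition}

The pullback of \eqref{E:ext} by an integer $k$ is $k$ times \eqref{E:ext}. Hence $k\,\psi^{\cG}_n(\cW)=0$ if and only if there is a morphism $s:\cG_n\to E$ over $O_{F,S}$, not necessarily a homomorphism, such that $j\circ s=[k]$.

\subsection{Mixed extensions}

\begin{definition}\label{D:mixed}
A \emph{mixed extension} of $\cG$ is a $p$-divisible group $\cM$ over $O_F$, together with a filtration $\mu\subset\cW\subset\cM$ and identifications $\cW/\mu=\cG$ and $\cM/\cW=\Q_p/\Z_p$. We say that $\cM$ is \emph{split at $\Sigma$} if, for each $v\in\Sigma$, there is a homomorphism $\sigma_v:\cG\to\cW$ over $O_v$ that splits $\cW\to\cG$.

Such a splitting is unique, by Lemma \ref{L:finite}(iii). Over $O_v$ we then have $\cM/\sigma_v(\cG)=\cK(u_v)$ for a unique $u_v\in1+\fm_v$, and we put
\[
h(\cM):=\sum_{v\in\Sigma}\log_p\Nm_{F_v/\Q_p}(u_v)\in p\Z_p .
\]
\qed
\end{definition}

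This definition follows the description of $p$-adic heights by mixed extensions (see \cite{N}). We shall not need any comparison with other definitions of heights. The next section is devoted to the following result.

\begin{theorem}\label{T:bound}
Let $\mu\subset\cW\subset\cM$ be a mixed extension of $\cG$ that is split at $\Sigma$. There is a constant $c_0$, depending only on $\cG$ and $S$, such that for all positive integers $k$ and $n$,
\[
k\,\psi^{\cG}_n(\cW)=0\quad\Longrightarrow\quad\ord\big(k\,h(\cM)\big)\geq n-c_0 .
\]
\end{theorem}

\section{Frobenius and reciprocity}\label{S:rec}

We keep the notation of Theorem \ref{T:bound}. Write $\fD$ for the different of an extension of local fields, and fix an integer $l$ with
\[
l\geq4+\ord(\fD_{F_v/\Q_p})\quad\text{for all }v\in\Sigma .
\]

\subsection{Normalised sections}
Put
\[
m=p^{\,l[F:\Q]},\qquad b=m\prod_{v\in\Sigma}(a_v-q_v)\in\Z_p .
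\]
By \eqref{E:hyp}, we have $b\neq0$.

\begin{proposition}\label{P:normal}
Suppose that $k\,\psi^{\cG}_n(\cW)=0$. Then there is a morphism $s':\cG_n\to E$ over $O_{F,S}$ such that $j\circ s'=[kb]$, and such that $s'$ coincides with $\sigma_v\circ[kb]$ over $O_v/p^lO_v$ for every $v\in\Sigma$.
\end{proposition}

\begin{proof}
Over any $O_F$-algebra, and for any morphism $f$ from $\cG_n$ to an abelian sheaf, define
\[
D_v(f)=f\circ[a_v]-q_vf\qquad(v\in\Sigma).
\]
The operators $D_v$ are additive. They commute with one another, with base change, and with homomorphisms of the target. If $f$ is a homomorphism, then $D_v(f)=f\circ[a_v-q_v]$. Put $D=\prod_{v\in\Sigma}D_v$.

Choose $s:\cG_n\to E$ over $O_{F,S}$ with $j\circ s=[k]$, and set $s'=mD(s)$. Then $j\circ s'=[kb]$.

Let $v\in\Sigma$, and let $\mathfrak A$ be the affine algebra of $\cG_n\otimes O_v$. The difference $f=s-\sigma_v\circ[k]$ takes values in $\Gm$, so it is an element of $\mathfrak A^\times$. In multiplicative notation, $s'-\sigma_v\circ[kb]$ is the unit $D(f)^m$.

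The endomorphism $[a_v]$ induces the $q_v$-th power map on $\mathfrak A/\fm_v\mathfrak A$. Therefore $D_v$ kills $(\mathfrak A/\fm_v\mathfrak A)^\times$, and so $D(f)\in1+\fm_v\mathfrak A$. For $i\geq1$, the $p$-th power of an element of $1+\fm_v^i\mathfrak A$ lies in $1+\fm_v^{i+1}\mathfrak A$. Hence $D(f)^m\in1+p^l\mathfrak A$, as required.
\end{proof}

\begin{remark}
The splittings $\sigma_v$ modulo $p^l$ lift the class invariant to a relative Picard group, and Proposition \ref{P:normal} says that this lift increases its order by a bounded factor. Class invariants are refined by splittings of \eqref{E:ext} in \cite{AP} and, using relative $K$-groups, in \cite{AB}. The splittings used there are defined after an extension of the base, whereas ours are defined over finite quotients of it. \qed
\end{remark}

\subsection{A conductor bound}
We use the following theorem of Fontaine \cite[Th\'eor\`eme A and its corollary]{Fo}. If a finite flat commutative group scheme over $O_v$, with $v\mid p$, is killed by $p^n$, and if $L'/F_v$ is the field generated by its points, then
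\[
\ord(\fD_{L'/F_v})<n+\frac1{p-1}.
\]

\begin{lemma}\label{L:conductor}
Let $v\in\Sigma$. Let $L_0\subset L'$ be the extensions of $F_v$ generated by the points of $\cG_n$ and of $(\cM/\mu)_n$ respectively. Then every element of $1+p^lO_{L_0}$ is a norm from $L'$.
\end{lemma}

\begin{proof}
As $\cG$ is of multiplicative type at $v$, some unramified extension of $L_0$ contains the $p^n$-th roots of unity. Thus $\ord(\fD_{L_0/\Q_p})\geq n-1/(p-1)$. Fontaine's theorem now gives
\[
\ord(\fD_{L'/L_0})=\ord(\fD_{L'/F_v})+\ord(\fD_{F_v/\Q_p})-\ord(\fD_{L_0/\Q_p})\leq l-2 .
\]
The ideal $\Tr_{L'/L_0}(O_{L'})$ divides $\fD_{L'/L_0}$, and so it contains $p^{l-2}$. The lemma follows, because $1+p^lO_{L_0}=\exp(p^lO_{L_0})$ and
\[
\Nm_{L'/L_0}(\exp(p^2x))=\exp(p^2\Tr_{L'/L_0}(x))\qquad(x\in O_{L'}).\qedhere
\]
\end{proof}

\subsection{The reciprocity law}

\begin{proof}[Proof of Theorem \ref{T:bound}]
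By Lemma \ref{L:finite}(ii), we may choose an even positive integer $d$ that kills $H^1(O_v,T\cG)$ for every $v\in S$. We shall prove the theorem with $c_0=\ord(db)$. Since $h(\cM)\in p\Z_p$, we may suppose that $n\geq2$.

Let $Q$ be a generator of $\cG_n(F^c)$, and put $L=F(Q)$. Then $[L:F]$ divides $p^{n-1}(p-1)$. The point $Q$ defines an isomorphism $\Z/p^n\Z\simeq\cG_n$ over $L$. It also does so over $O_w$ for each finite place $w$ of $L$ not above $\Sigma$, because $\cG_n$ is \'etale there. Over each of these bases, let $\nu:\cW_n\to\Z/p^n\Z$ be the resulting projection, and define a bilinear pairing
\begin{equation}\label{E:pairing}
\cW_n\times\cW_n\to\mu_{p^n};\qquad(g,g')\mapsto\nu(g')g-\nu(g)g'.
\end{equation}
It is trivial on $\mu_{p^n}\times\mu_{p^n}$.

Let $\xi\in H^1(O_F,\cW_n)$ be the image of the class of $\cM$ in $H^1(O_F,T\cW)$. Take $s'$ as in Proposition \ref{P:normal}, and put $z=s'(Q)\in E(L)$. Then $j(z)=kbQ$, and $z$ is integral at every finite place not above $S$. Using \eqref{E:pairing}, form the cup product
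\[
\beta=d\xi\cup\kappa_n(z)\in H^2(L,\mu_{p^n}).
\]
The local invariants of $\beta$ sum to zero. We compute them at each place $w$ of $L$, writing $v$ for the place of $F$ below $w$.

(a) Suppose that $w$ is infinite. Then $\inv_w(\beta)=0$, because $d$ is even.

(b) Suppose that $w$ is finite and $v\notin S\cup\Sigma$. Both classes and the pairing are defined over $O_w$. Since $H^2(O_w,\mu_{p^n})=0$, we have $\inv_w(\beta)=0$.

(c) Suppose that $v\in S$. Choose $z_0\in E(O_w)$ with $j(z_0)=kbQ$. As in (b), we have $d\xi\cup\kappa_n(z_0)=0$. The class $\kappa_n(z-z_0)$ comes from $H^1(L_w,\mu_{p^n})$, and so does $d\xi$, by the choice of $d$. Their cup product therefore vanishes, and again $\inv_w(\beta)=0$.

(d) Suppose that $v\in\Sigma$. The splitting $\sigma_v$ gives decompositions $E=\Gm\times\cG$ and $\cW_n=\mu_{p^n}\times\Z/p^n\Z$ over $L_w$. By Proposition \ref{P:normal}, we have $z=(r,kbQ)$ with $r\in1+p^lO_w$. Write $(u)\in H^1(L_w,\mu_{p^n})$ for the Kummer class of $u\in L_w^\times$. Then
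\[
\xi=\big((u_v),\chi\big),\qquad\kappa_n(z)=\big((r),kb\,\theta\big),
\]
where $\chi,\theta\in\Hom(\Omega_{L_w},\Z/p^n\Z)$. Here $\chi$ is the class defined by $(\cM/\mu)_n$, and $\theta$ is the Kummer class of $Q$ in $\cG$. If $p^nQ'=Q$, then $\omega(Q')-Q'=(\rho(\omega)-1)Q'$, and so
\[
\theta(\omega)=\frac{\rho(\omega)-1}{p^n}\bmod p^n\qquad(\omega\in\Omega_{L_w}).
\]

The restriction of $\beta$ to $L_w$ is $d\big(kb\,(u_v)\cup\theta-\chi\cup(r)\big)$. By Lemma \ref{L:conductor}, the element $r$ is a norm from a field over which $\chi$ is trivial, so $\chi\cup(r)=0$. By local class field theory (see \cite[Chapter XIV]{Se}),
\[
\inv_w\big((u_v)\cup\theta\big)=\pm p^{-n}\theta(\rec_w(u_v)),\qquad
\rho(\rec_w(u_v))=\Nm_{L_w/\Q_p}(u_v)^{-1}.
\]
The sign does not depend on $w$. The second equality holds because $u_v$ is a unit and $\rho$ is cyclotomic on inertia.

We now add up these invariants. Put $\gamma=\prod_{v\in\Sigma}\Nm_{F_v/\Q_p}(u_v)$, so that $\log_p\gamma=h(\cM)$. Each of the elements $\Nm_{L_w/\Q_p}(u_v)^{-1}$ lies in $1+p^n\Z_p$, and their product is $\gamma^{-[L:F]}$. The map $x\mapsto(x-1)/p^n \bmod p^n$ is a homomorphism on $1+p^n\Z_p$. Hence $\sum_w\inv_w(\beta)=0$ gives
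\[
dkb\,\big(\gamma^{-[L:F]}-1\big)\equiv0\pmod{p^{2n}} .
\]
As $n\geq2$, we have
\[
\ord\big(\gamma^{-[L:F]}-1\big)=\ord\big([L:F]\,h(\cM)\big)\leq n-1+\ord(h(\cM)).
\]
It follows that $\ord(dkb\,h(\cM))>n$, which proves the theorem.
\end{proof}

\begin{remark}
Expressions for $p$-adic heights on CM elliptic curves in terms of the class field theory of division fields go back to Perrin-Riou \cite{PR}. For their earlier use in connection with class invariants, see \cite{AT} and \cite{A4}. \qed
\end{remark}

\section{Complex multiplication}\label{S:cm}

In this section $A$ is an abelian scheme over $O_F$ with an action of $O_K$, where $K$ is a number field of degree $2\dim A$. We put $B=A^t$, and let $O_K$ act on $B$ by the dual endomorphisms. We fix a prime $\fp$ of $K$ with $K_\fp=\Q_p$.

\subsection{Algebraic elements}
Let $e\in O_K\otimes\Z_p$ be the idempotent attached to $\fp$. The rational $p$-adic Tate module of $A$ is free of rank one over $K\otimes\Q_p$. Thus
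\[
\cG=eA[p^\infty]
\]
has height one, and $\cG^*=eB[p^\infty]$. Each $a_v$ is a root of the characteristic polynomial of Frobenius on $A\otimes k_v$, so its complex absolute values are $q_v^{1/2}$. Therefore \eqref{E:hyp} holds.

Put $Y=e(B(F)\otimes\Z_p)$. Each $y\in Y$ has a class $\kappa(y)\in H^1(O_F,T\cG^*)$. Let $\cW_y$ be the corresponding extension of $\cG$ by $\mu$. If $P\in B(F)$, then the $p$-divisible group of the extension of $A$ by $\Gm$ defined by $P$ is, up to sign, Cartier dual to $\kappa(P)$ (see \cite[\S10.2]{D}). Restricting to $\cG$, we obtain
\begin{equation}\label{E:restrict}
\psi^{\cG}_n(\cW_{eP})=\pm\,\psi_{p^n}(P)|_{\cG_n}.
\end{equation}

\begin{definition}
An element of $Y$ is \emph{algebraic} if its image in $B(F)\otimes\Q_p$ lies in $B(F)\otimes(\Q^c\cap\Q_p)$. \qed
\end{definition}

\begin{lemma}\label{L:alg}
If $P\in B(F)$ has infinite order, then $eP$ is algebraic and has infinite order.
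\end{lemma}

\begin{proof}
Let $(\alpha_i)$ be a $\Z$-basis of $O_K$, and let $(\alpha_i^*)$ be the dual basis of $K$ for the trace form. The coefficient of $\alpha_i$ in $e$ is $\Tr(e\alpha_i^*)$. This is the image of $\alpha_i^*$ in $K_\fp=\Q_p$, and so it is an algebraic number. The second assertion holds because $B(F)\otimes\Q$ is a $K$-vector space and $Y\otimes\Q=(B(F)\otimes\Q)\otimes_KK_\fp$.
\end{proof}

\begin{theorem}\label{T:cm}
Let $y\in Y$ be algebraic and of infinite order. Then there is a constant $c$ such that $\psi^{\cG}_n(\cW_y)$ has order at least $p^{n-c}$ for every $n$.
\end{theorem}

In proving this we may replace $y$ by a non-zero integer multiple. By Theorem \ref{T:bound}, it then suffices to find a mixed extension $\mu\subset\cW_y\subset\cM$ that is split at $\Sigma$ and has $h(\cM)\neq0$. We do so in the next two subsections.

\subsection{A mixed extension}
After replacing $y$ by a multiple, we may write
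\[
y=\sum_{i=1}^r\lambda_iy_i\qquad(y_i\in B(F),\ \lambda_i\in\Q^c\cap\Z_p),
\]
where the $\lambda_i$ are linearly independent over $\Q$ and $y_1$ has infinite order. For $v\in\Sigma$, the group $e(B(O_v)^\wedge)$ embeds in $H^1(O_v,T\cG^*)$, which is finite by Lemma \ref{L:finite}(iii). Multiplying all the $y_i$ by a further integer, we may therefore assume that
\begin{equation}\label{E:local}
y\text{ maps to }0\text{ in }B(O_v)^\wedge\text{ for every }v\in\Sigma .
\end{equation}

The N\'eron--Tate pairing $\langle\ ,\ \rangle$ on $A(F)\times B(F)$ is non-degenerate modulo torsion. Choose $x\in A(F)$ with $\langle x,y_1\rangle\neq0$, and let
\[
0\to\Gm\to J\to B\to0
\]
be the extension over $O_F$ defined by $x$. The obstruction to lifting a point of $B(O_F)$ to $J(O_F)$ lies in $\Pic(O_F)$ and is additive in $x$. After multiplying $x$ by the class number of $F$, we may thus choose lifts $z_i\in J(O_F)$ of the $y_i$.

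Let $v\in\Sigma$. Then $0\to O_v^\times\to J(O_v)\to B(O_v)\to0$ is an exact sequence of compact $p$-adic Lie groups, and it remains exact after $p$-completion. By \eqref{E:local}, the element
\[
w_v:=\sum_i\lambda_iz_i\in J(O_v)^\wedge
\]
lies in the subgroup $1+\fm_v$.

\begin{proposition}\label{P:construct}
There is a mixed extension $\mu\subset\cW_y\subset\cM$, split at $\Sigma$, such that
\[
h(\cM)=-\sum_{v\in\Sigma}\log_p\Nm_{F_v/\Q_p}(w_v).
\]
\end{proposition}

\begin{proof}
Let $\cW'$ be the inverse image of $\cG^*$ in $J[p^\infty]$, so that there is an exact sequence
\begin{equation}\label{E:Wprime}
0\to\cW'\to J[p^\infty]\to(1-e)B[p^\infty]\to0 .
\end{equation}
Since $(1-e)y=0$, the class $\sum_i\lambda_i\kappa(z_i)$ is the image of some $\eta\in H^1(O_F,T\cW')$. The image of $\eta$ in $H^1(O_F,T\cG^*)$ is $\kappa(y)$. Let $\cM'$ be the extension of $\Q_p/\Z_p$ by $\cW'$ defined by $\eta$, and put $\cM=(\cM')^*$. Dualising the filtration $\mu\subset\cW'\subset\cM'$ makes $\cM$ a mixed extension of $\cG$. Its middle term is $(\cM'/\mu)^*=\cW_y$.

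Now work over $O_v$, with $v\in\Sigma$. The torsion subgroup of $B(O_v)$ is finite. Hence \eqref{E:Wprime} shows that $H^1(O_v,T\cW')$ injects into $H^1(O_v,TJ[p^\infty])$. It follows that $\eta$ restricts to the image of $\kappa(w_v)\in H^1(O_v,T\mu)$. In other words, $\cM'$ is the pushout of $\cK(w_v)$ along $\mu\to\cW'$. We obtain an exact sequence
\[
0\to\cK(w_v)\to\cM'\to\cG^*\to0,
\]
in which the last map extends the projection $\cW'\to\cG^*$. The dual sequence is
\[
0\to\cG\to\cM\to\cK(w_v^{-1})\to0,
\]
and its first map is a splitting of $\cW_y\to\cG$. So $\cM$ is split at $\Sigma$, with $u_v=w_v^{-1}$.
\end{proof}

\subsection{Non-vanishing}
We need two known results. The first is the $p$-adic analogue of W\"ustholz's analytic subgroup theorem (see \cite[\S2]{FP}, and also \cite{M}). For a commutative algebraic group $G$ over $\Q^c$, the logarithm $\log_G$ is defined on the group $G(\C_p)_f$ of points having a sequence of positive multiples that tends to zero. This group contains every compact subgroup of $G(\C_p)$. The logarithm is functorial in $G$, and its kernel is the torsion subgroup.

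\begin{theorem}[Matev, Fuchs--Pham]\label{T:ast}
Let $V$ be a $\Q^c$-subspace of $\Lie(G)$. Suppose that $g\in G(\Q^c)\cap G(\C_p)_f$ satisfies $0\neq\log_G(g)\in V\otimes\C_p$. Then there is an algebraic subgroup $Z$ of $G$ over $\Q^c$ with $g\in Z(\Q^c)$ and $\Lie(Z)\subset V$.
\end{theorem}

The second is the description of the N\'eron--Tate pairing by extensions (see \cite{Bl}, \cite{MT}). For each embedding $\iota:F\to\C$, there is a unique continuous homomorphism $\ell_\iota:J^\iota(\C)\to\R$ that extends $\log|\cdot|$ on $\C^\times$. Since $z_1$ is an integral point of $J$ above $y_1$, the finite places contribute nothing to the pairing, and
\begin{equation}\label{E:NT}
\sum_{\iota:F\to\C}\ell_\iota(z_1^\iota)=C\,\langle x,y_1\rangle\neq0 .
\end{equation}
Here $C$ is a non-zero normalising constant.

\begin{proposition}\label{P:nonzero}
The mixed extension of Proposition \ref{P:construct} satisfies $h(\cM)\neq0$.
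\end{proposition}

\begin{proof}
Let $\Phi$ be the set of embeddings $\tau:F\to\Q^c\subset\C_p$ that induce a place in $\Sigma$. It is non-empty by Lemma \ref{L:finite}(i). Let $H$ be the pushout of $\prod_{\tau\in\Phi}J^\tau$ along the product map $\Gm^\Phi\to\Gm$. Then $H$ is an extension of $B_\Phi=\prod_{\tau\in\Phi}B^\tau$ by $\Gm$, defined over $\Q^c$. Let $g_i\in H(\Q^c)$ be the image of $(z_i^\tau)_{\tau\in\Phi}$. Since the $z_i$ are integral, the $g_i$ lie in a compact subgroup of $H(\C_p)$.

If $\tau\in\Phi$ induces $v$, then $z\mapsto\log_{J^\tau}(z^\tau)$ is a continuous homomorphism on $J(O_v)$, and it induces a $\Z_p$-linear map on $J(O_v)^\wedge$. Hence
\[
\sum_i\lambda_i\log_{J^\tau}(z_i^\tau)=\log_p\tau(w_v)\in\C_p=\Lie(\Gm)\otimes\C_p .
\]
Summing over $\Phi$, we find that
\begin{equation}\label{E:linear}
\sum_i\lambda_i\log_H(g_i)=-h(\cM)\in\Lie(\Gm)\otimes\C_p\subset\Lie(H)\otimes\C_p .
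\end{equation}

Suppose that $h(\cM)=0$. We apply Theorem \ref{T:ast} to
\[
G=H^r,\qquad g=(g_1,\dots,g_r),\qquad V=\Big\{(X_i)\in\Lie(H)^r:\sum_i\lambda_iX_i=0\Big\}.
\]
The subspace $V$ is defined over $\Q^c$ because the $\lambda_i$ are algebraic. We have $\log_G(g)\in V\otimes\C_p$ by \eqref{E:linear}, and $\log_G(g)\neq0$ because $y_1$ has infinite order. So $g$ lies in an algebraic subgroup $Z$ with $\Lie(Z)\subset V$.

The Lie algebra of $Z\cap\Gm^r$ is spanned by vectors with rational coordinates. No non-zero such vector lies in $V$, since the $\lambda_i$ are linearly independent over $\Q$. Thus $Z\cap\Gm^r$ is finite. The map $Z\to B_\Phi^r$ is then finite, and so $Z$ is proper.

Let $\iota:\Q^c\to\C$ be any embedding. The sum $\sum_{\tau\in\Phi}\ell_{\iota\tau}$ descends to a continuous homomorphism $H^\iota(\C)\to\R$. The group $Z^\iota(\C)$ is compact, so $g_1^\iota$ lies in a compact subgroup of $H^\iota(\C)$. Consequently
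\[
\sum_{\tau\in\Phi}\ell_{\iota\tau}(z_1^{\iota\tau})=0 .
\]
This equation depends only on the restriction of $\iota$ to the normal closure $\widetilde F$ of $F$ in $\Q^c$. Sum it over all embeddings $\widetilde F\to\C$. Each embedding $F\to\C$ then occurs as $\iota\tau$ exactly $|\Phi|\cdot[\widetilde F:\Q]/[F:\Q]$ times. Hence the left-hand side of \eqref{E:NT} vanishes, which is a contradiction.
\end{proof}

Theorem \ref{T:cm} now follows from Theorem \ref{T:bound} and Propositions \ref{P:construct} and \ref{P:nonzero}.

\section{Abelian schemes}\label{S:main}

We return to an abelian scheme $A$ over $O_{F,S}$. We say that $A$ has \emph{complex multiplication by $K_1,\dots,K_t$} if $A\otimes F^c$ is isogenous to a product $A_1\times\dots\times A_t$, where $K_i$ is a number field of degree $2\dim A_i$ that embeds in $\End(A_i)\otimes\Q$.

\begin{theorem}\label{T:main}
Suppose that $A$ has complex multiplication by $K_1,\dots,K_t$. Let $p$ be a prime, lying below no place of $S$, such that each $K_i$ embeds in $\Q_p$. If $y\in A^t(F)$ has infinite order, then there is an integer $c\geq0$ such that $\psi_{p^n}(y)$ has order exactly $p^{n-c}$ for all sufficiently large $n$.
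\end{theorem}

\begin{proof}
For every integer $m$ we have $[m]^*\cL_y\simeq\cL_y^m$. Hence $p^n$ kills $\psi_{p^n}(y)$; write its order as $p^{n-c_n}$. The pullback of $\psi_{p^n}(y)$ by $[p]:A[p^{n+1}]\to A[p^n]$ is $p\,\psi_{p^{n+1}}(y)$, and so $c_{n+1}\geq c_n$. It is therefore enough to show that the $c_n$ are bounded.

Extending $F$ can only lower the order of a class invariant. After changing each $A_i$ within its isogeny class, we may assume that $O_{K_i}$ acts on it. Abelian varieties with complex multiplication have potentially good reduction \cite{SeT}. So, after a finite extension of $F$, we may assume that the $A_i$ are abelian schemes over $O_F$ with these actions, and that there is an isogeny $\prod_iA_i\to A$ over $F$. This isogeny extends over $O_{F,S}$.

Let $f_i:A_i\to A$ be its components. For some $i$, the point $P=f_i^t(y)$ has infinite order. As $f_i^*\cL_y\simeq\cL_P$, the class $\psi_{p^n}(P)$ is a pullback of $\psi_{p^n}(y)$. Choose a prime $\fp$ of $K_i$ with completion $\Q_p$, and apply \S\ref{S:cm} to $A_i$. By \eqref{E:restrict}, the order of $\psi_{p^n}(y)$ is at least that of $\psi_n^{\cG}(\cW_{eP})$. Lemma \ref{L:alg} and Theorem \ref{T:cm} now show that the $c_n$ are bounded.
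\end{proof}

\begin{corollary}
Suppose that $A$ has complex multiplication, and let $y,y'\in A^t(F)$. If $\cL_y$ and $\cL_{y'}$ have isomorphic restrictions to $A[m]$ for every $m$, then $y-y'$ is a torsion point.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:main} to $y-y'$, taking a prime $p$ that lies below no place of $S$ and splits completely in each $K_i$.
\end{proof}

\begin{corollary}
Let $A$ be an elliptic curve over $O_F$ with complex multiplication, and let $p\geq5$ be a prime of ordinary reduction. For $y\in A^t(F)$, the following are equivalent:

{\rm(i)} $y$ is a torsion point;

{\rm(ii)} $\psi_{p^n}(y)=0$ for all $n$;

{\rm(iii)} $\psi_{p^n}(y)=0$ for infinitely many $n$.
\end{corollary}

\begin{proof}
That (i) implies (ii) is the theorem of Srivastav--Taylor, Agboola and Pappas recalled in the introduction. Clearly (ii) implies (iii). An ordinary prime splits in the field of complex multiplication, so (iii) implies (i) by Theorem \ref{T:main}.
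\end{proof}

Each $\psi_{p^n}$ extends $\Z_p$-linearly to $A^t(F)\otimes\Z_p$. Since Theorem \ref{T:cm} applies to all algebraic elements, it also gives information about this extension.

\begin{corollary}\label{C:complete}
Let $A$ and $K$ be as in \S\ref{S:cm}, and suppose that $p$ splits completely in $K$. Suppose that the generic fibre of $A$, with its $O_K$-action, is defined over a subfield $F_0$ such that $F/F_0$ is Galois with group $\Delta$. If $A^t(F)\otimes_{O_K}K^c$ is a multiplicity-free representation of $\Delta$, then
\[
\varprojlim_n\psi_{p^n}:A^t(F)\otimes\Z_p\longrightarrow\varprojlim_n\Pic(A[p^n])
\]
has finite kernel. In particular, this holds whenever $A^t(F)$ has $O_K$-rank one.
\end{corollary}

\begin{proof}
Take $S$ to be empty. Fix a prime $\fp$ of $K$ above $p$, and let $Y_0$ be the submodule of all $y\in Y$ such that $\psi_n^{\cG}(\cW_y)=0$ for every $n$. By \eqref{E:restrict}, it suffices to show that $Y_0$ is finite for each $\fp$.

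By transport of structure, $Y_0$ is stable under $\Delta$. Since $Y\otimes\Q$ is multiplicity-free, $Y_0\otimes\Q$ is its image under a central idempotent of $\Q_p[\Delta]$. This idempotent has algebraic coefficients, as does $e$. Hence $Y_0\otimes\Q$ is spanned by algebraic elements of $Y_0$, and it is zero by Theorem \ref{T:cm}.
\end{proof}

\end{document}
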